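\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\title{The maximal particle energy\\ of an interacting quantum gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the largest kinetic energy of a particle in a Bose or
Fermi gas whose pair interaction has a hard core. The result holds in the
thermodynamic limit, in every dimension, at every temperature and chemical
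potential, away from first order phase transitions. Nothing is assumed to be
small. In the ideal gas the maximum is of order $\log V$ and has Gumbel
fluctuations. With a hard core it is of order $V^{2/3}$ and has the Fr\'echet
distribution of index $3/2$, with a scale given exactly by the derivative of
the pressure in the diameter of the core.

The fastest particles come in pairs with opposite momenta, and the energies of
these pairs form a Poisson process. The same law holds in almost every
individual eigenstate. We also prove the relation of Tan's type between the
tail of the momentum distribution and the equation of state.
\end{abstract}

\section{Introduction}
Erd\H{o}s and Lehner \cite{EL} found the limit law of the largest summand of a
random partition. Vershik and Yakubovich \cite{VY} extended it to a family of
multiplicative statistics. Using the correspondence between partitions and
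ideal gases \cite{V}, they obtained the law of the maximal energy $E_1$ of a
particle in the quantum ideal gas. Here we ask what becomes of this law when
the particles interact. The answer (Theorem~\ref{thm-max}) differs both in
scale and in form.

For a $d$-dimensional periodic box of volume $V$ at inverse temperature
$\beta$, the theorem of \cite{VY} reads
\[
\lim_{V\to\infty}\PP\bigl\{\beta E_1-\log V-\tfrac{d-2}2\log\log V
-\mathrm{const}\le t\bigr\}=e^{-e^{-t}}.
\]
Its proof rests on the independence of the occupation numbers. Later results
treat partitions of a fixed weight \cite{Mut} and trapped fermions
\cite{DLMS}, again without interaction.

For interacting gases attention has gone to the \emph{mean} occupation
numbers. It is known in physics that a singular interaction gives them a power
tail, caused by close pairs with opposite momenta. See Kimball \cite{Kim} for
the electron gas, Olshanii and Dunjko \cite{OD} for the Lieb--Liniger gas, and
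Tan \cite{Tan} and Werner and Castin \cite{WC} for fermions with zero range
forces. Tan identified the coefficient of the tail, the \emph{contact}, with a
thermodynamic derivative. Much earlier Fierz \cite{Fierz} had expressed the
pressure of hard sphere bosons through the pair density near the core. Among
rigorous results, Sobolev \cite{Sob} relates the cusps of an atomic
eigenfunction to the decay of its occupation numbers, for a fixed number of
particles. The preprint \cite{OAI} finds the mean momentum distribution of
hard sphere bosons on the Bogoliubov scale, at zero temperature and in the
dilute limit.

The law of the maximum requires more than these results give. One needs the
joint distribution of the large momenta, with estimates uniform in the volume.
We are not aware of an earlier limit theorem of this kind for an interacting
quantum gas.

Let us describe the model. Let $\Lambda$ be the cubic torus of dimension
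$d\ge1$ and volume $V$. Fix $a>0$, $\mu\in\BR$, and a real even measurable
function $w$ with $|w(x)|\le C(1+|x|)^{-d'}$ for some $d'>d$. Differences
$x-y$ on the torus are taken of minimal length. We call $s(x,y)=|x-y|-a$ the
\emph{gap} between $x$ and $y$, and let $D_N\subset\Lambda^N$ be the set where
all gaps are positive. Let $\CF$ be the bosonic or the fermionic Fock space
over $L^2(\Lambda)$, and let $\CF_a$ be its subspace of functions vanishing
outside the sets $D_N$. On $\CF_a$ consider the operator
\[
G=G(a)=\sum_j|p_j|^2+\sum_{i<j}w(x_i-x_j)-\mu N,\qquad p_j=-i\nabla_j,
\]
defined by its quadratic form on the spaces $H^1_0(D_N)$. The case $w=0$ is
the gas of hard spheres. The Gibbs state and the pressure are
\[
\Gamma=\frac{e^{-\beta G}}{\Tr e^{-\beta G}},\qquad
P_V(a)=\frac{\log\Tr e^{-\beta G}}{\beta V},\qquad
P(a)=\lim_{V\to\infty}P_V(a).
\]
We also allow $\beta=\infty$. Then $\Gamma$ is the normalized projection on
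the ground states, and $-VP_V$ is the lowest eigenvalue of $G$.

\begin{definition*}
Write $\Gamma=\sum_\nu\pi_\nu|\psi_\nu\rangle\langle\psi_\nu|$, where
$(\psi_\nu)$ is an orthonormal eigenbasis of $G$ and $N$. Let $\PP_\nu$ be the
distribution $|\widehat\psi_\nu(k_1,\dots,k_N)|^2$ of the momenta, and let
$\PP=\sum_\nu\pi_\nu\PP_\nu$. The \emph{particle energies}
$E_1\ge E_2\ge\dots$ are the numbers $|k_j|^2$ in decreasing order, followed
by zeros.
\end{definition*}

Without interaction these energies are, up to a unit, the summands of the
random partition studied in \cite{VY}. Our main result, proved in
Section~\ref{sec-max}, is the following. \textit{If $P$ is positive and
differentiable at $a$, then $P'(a)<0$ and}
\[
\lim_{V\to\infty}\PP\{E_1\le tV^{2/3}\}
=\exp\Bigl(-\frac{|P'(a)|}{6\pi}\,t^{-3/2}\Bigr),\qquad t>0 .
\]
Positivity is automatic for $\beta<\infty$. Differentiability holds for almost
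all $a$, and for hard spheres at $\beta<\infty$ for all but countably many.
We need no other information on the phase, so the theorem applies whether or
not there is condensation or crystalline order. We do not determine the limit
law at the exceptional values of $a$, and we do not treat potentials without a
core.

In Section~\ref{sec-contact} we describe the state near the contact of two
particles, uniformly in $V$. Detailed balance shows that the rest of the gas
can hardly give energy to a few chosen particles. Their wave function
therefore obeys an elliptic inequality, of the kind found for atoms by M.~and
T.~Hoffmann-Ostenhof \cite{HO}. Section~\ref{sec-mom} translates this into
momenta. Section~\ref{sec-press} proves that the contact is positive, is not
random, and equals $-P'(a)$. The tools there are Carleman's method,
localization in Fock space (see \cite{Lewin}), and a variation of the domain
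in the spirit of Hadamard. The limit law then follows from a size-biasing
identity, as in the Chen--Stein method \cite{Chen}. The last two sections
treat ensembles with fixed energy and the order statistics.

\section{Two particles near contact}\label{sec-contact}
Throughout, $V$ is large. Positive constants $C,\gamma$ may depend on
$d,a,w,\beta,\mu$ and on fixed test functions, but never on $V$. We often use
that a ball of fixed radius holds a bounded number of particles. Expectation
in the state $\Gamma$ is denoted by $\EE$.

Let $\CK$ be the Hilbert space of square summable sequences $(u_\nu)$ in
$\CF$, and put $\Omega=(\sqrt{\pi_\nu}\,\psi_\nu)_\nu$. Operators on $\CF$ act
on $\CK$ componentwise. Inner products are linear in the second argument. Let
$G\psi_\nu=G_\nu\psi_\nu$. On sequences in $\CF_a$ define the self-adjoint
operator
\[
(\CL u)_\nu=(G-G_\nu)u_\nu ,
\]
and let $\CL_\pm\ge0$ be its positive and negative parts. For $m=1,2,3$ and
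$X\in\Lambda^m$ define $\Phi_m(X)\in\CK$ by
\[
\Phi_m(X)(Y)=\sqrt{(m+n)!/n!}\;\Omega(X,Y),\qquad Y=(y_1,\dots,y_n).
\]
Then $\rho_m(X)=\|\Phi_m(X)\|^2$ is the $m$-particle density. Operators on
$\CF$ act on $\Phi_m$ through the variables $Y$.

For a close pair we use the coordinates $x=z+\frac{a+s}2\omega$,
$y=z-\frac{a+s}2\omega$, with $\omega\in S^{d-1}$. In these coordinates
\begin{equation}\label{kin}
|\nabla_xu|^2+|\nabla_yu|^2
=2|\partial_su|^2+2(a+s)^{-2}|\nabla_\omega u|^2+\tfrac12|\nabla_zu|^2 .
\end{equation}
Let $\CE$ be the space of $\CK$-valued functions of $(z,\omega)$ that are
square integrable for the measure $V^{-1}a^{d-1}dz\,d\omega$. The measure
$V^{-1}dx\,dy$ is the product of this one and $(1+O(s))\,ds$. Let
$\phi(s)\in\CE$ be the restriction of $\Phi_2$ to the gap $s$. Fix a small
$\ell_0>0$. Below, $0<\ell\le\ell_0$.

\begin{theorem}\label{thm-contact}
There is $\Psi\in\CE$ with $\|\Psi\|\le C$ such that, for small $s,\ell>0$,
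\begin{gather}
\|\phi(s)-s\Psi\|\le Cs^{5/4},\label{exp0}\\
\int_0^\ell\bigl(\|\phi'(s)-\Psi\|^2+\|\nabla_{z,\omega}\phi(s)\|^2\bigr)ds
\le C\ell^{5/4}.\label{exp1}
\end{gather}
\end{theorem}

We call $c_V=\|\Psi\|^2$ the \emph{contact}. The proof needs an energy bound
and three lemmas.

Let $G^0(\lambda)=\sum_j(|p_j|^2+\lambda)$ be the ideal gas on $\CF$. For
$\lambda\ge1$ its pressure is at most $Ce^{-\beta\lambda}$. Since
$G\ge G^0(1)-CV$ as forms on $\CF_a$, we have
$\log\Tr e^{-\beta G/2}\le CV$. By convexity in $\beta$ and
$\Tr e^{-\beta G}\ge1$, it follows that $\EE G\le CV$. (For $\beta=\infty$,
$\EE G\le0$.) So the mean kinetic energy is $O(V)$. Translation invariance and
the hard core now give, for every unit ball $U\subset\Lambda^m$,
\begin{equation}\label{H1}
\int_U\bigl(\|\Phi_m\|^2+\|\nabla_X\Phi_m\|^2\bigr)dX\le C .
\end{equation}
We write $j_\delta$ for a smooth nonnegative mollifier of radius $\delta$ in
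the variables~$X$.

\begin{lemma}\label{lem-kms}
Let $\chi(X;Y)$ be smooth and symmetric in $Y$, with $|\chi|\le1$, and let
$u=\chi\Phi_m$. Then for $\lambda>0$
\[
\|\mathbf 1(\CL<-\lambda)u\|_{L^2(U)}
\le Ce^{-\gamma\lambda}\bigl(1+\|\nabla_Xu\|_{L^2(2U)}\bigr).
\]
\end{lemma}

\begin{proof}
For $\beta=\infty$ the left side vanishes. Let $\beta<\infty$. For a bounded
operator $A$ on $\CF_a$,
\[
\|e^{-\beta\CL/2}A\Omega\|^2
=\sum_{\nu,\nu'}e^{-\beta(G_{\nu'}-G_\nu)}\pi_\nu
|\langle\psi_{\nu'},A\psi_\nu\rangle|^2=\Tr\Gamma AA^*\le\|A\|^2 .
\]
For each $X$ and $\delta\le1$, the vector $(j_\delta*u)(X)$ has the form
$A\Omega$. By the Cauchy--Schwarz inequality and the hard core,
$\|A\|\le C\|j_\delta\|_2=C\delta^{-md/2}$. So the left side in the lemma is
at most
$C\delta^{-md/2}e^{-\beta\lambda/2}+\delta\|\nabla_Xu\|_{L^2(2U)}$. Take
$\delta=e^{-\beta\lambda/(md+2)}$.
\end{proof}

Let $B_m$ be the multiplication by $-m\mu$ plus all the terms of the potential
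that involve $X$. It is bounded. Testing the eigenvalue equation of $\psi_\nu$
against $\psi_\nu$ times a smooth function of $X$, and summing over $\nu$, we
obtain in the sense of distributions on $\Lambda^m$
\begin{equation}\label{sub}
\tfrac12\Delta\rho_m=\|\nabla_X\Phi_m\|^2
+\langle\Phi_m,(\CL+B_m)\Phi_m\rangle
\ge\|\nabla_X\Phi_m\|^2-h_m\sqrt{\rho_m},
\end{equation}
where $h_m=C\|\Phi_m\|+\|\CL_-\Phi_m\|$. The term with $\CL$ is understood as
a quadratic form. This makes sense because $D_{m+n}\subset\Lambda^m\times D_n$.

\begin{lemma}\label{lem-rho}
Almost everywhere, $\rho_m(X)\le C$ and $\rho_m(X)\le Cs(x_i,x_j)^2$ for
$i\ne j$.
\end{lemma}

\begin{proof}
Put $W=\sqrt{\rho_m}\in H^1(\Lambda^m)$ and
$W_\delta=(j_\delta*\rho_m+\delta)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
|\nabla W_\delta|^2\le j_\delta*\|\nabla_X\Phi_m\|^2,\qquad
j_\delta*(h_mW)\le W_\delta\,(j_\delta*h_m^2)^{1/2}.
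\]
So \eqref{sub} gives $-\Delta W_\delta\le(j_\delta*h_m^2)^{1/2}$, and in the
limit $-\Delta W\le h_m$.

Fix $q>md$. H\"older's inequality for the spectral measure gives
$\|\CL_-\Phi_m\|\le W^{1-1/q}\|\CL_-^q\Phi_m\|^{1/q}$. By Lemma~\ref{lem-kms}
and \eqref{H1}, $\CL_-^q\Phi_m$ is bounded in $L^2(U)$. Thus $h_m\le(1+W)b$
with $\|b\|_{L^{2q}(U)}\le C$. A nonnegative subsolution whose potential and
right side lie in $L^{2q}$, with $2q>md/2$, is locally bounded in terms of
these norms and its $L^2$ norm \cite[Theorem~4.1]{HL}. Hence $W\le C$ and
$\|h_m\|_{L^{2q}(U)}\le C$.

Finally, $W$ vanishes on the smooth hypersurface $s(x_i,x_j)=0$. Near any of
its points take a smooth domain of fixed shape on the side $s>0$, whose
boundary contains a piece of the hypersurface. There $W$ is dominated by the
solution of $-\Delta W'=h_m$ with fixed smooth boundary data that vanish near
the point. By the $W^{2,2q}$ estimate for the Dirichlet problem
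\cite[Theorem~9.15 and Lemma~9.17]{GT} and Sobolev's embedding, $W'$ has a
bounded gradient. So $W\le Cs(x_i,x_j)$.
\end{proof}

Fix a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,\infty)$. Put
\begin{gather*}
\theta_\ell(x,y)=\theta\bigl(s(x,y)/\ell\bigr),\qquad
\chi_\ell(X;Y)=\prod_{i,j}\bigl(1-\theta_\ell(x_i,y_j)\bigr),\\
I(\ell)=\frac1V\iint_{s<2\ell}
\bigl(\|\nabla_{x,y}\Phi_2\|^2+\ell^{-2}\|\Phi_2\|^2\bigr)dx\,dy .
\end{gather*}
Test \eqref{sub} against $\theta_\ell^2$. The layer $0<s<2\ell$ has measure
$O(V\ell)$. On it $\sqrt{\rho_2}\le C\ell$, and $h_2^2$ has integral $O(V)$.
Therefore
\begin{equation}\label{cacc}
\iint\|\nabla_{x,y}(\theta_\ell\Phi_2)\|^2
\le\iint|\nabla\theta_\ell|^2\rho_2+CV\ell^{3/2}.
\end{equation}
In particular $I(\ell)\le C\ell$.

\begin{lemma}\label{lem-H2}
We have
\[
\|\Delta_x(\chi_\ell\Phi_1)\|^2_{L^2(\Lambda)}\le CV/\ell,\qquad
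\|\theta_{\ell_0}\chi_\ell\Phi_2\|^2_{H^2(D_2)}\le CV/\ell .
\]
\end{lemma}

\begin{proof}
Let $m=1$ or $2$ and $\chi=\chi_\ell$. Multiplication by $\chi$ maps
$C_c^\infty(D_m\times D_n)$ into $C_c^\infty(D_{m+n})$. So each component of
$\chi\Phi_m$ is in the domain of the Dirichlet Laplacian of the product
$D_m\times D_n$, and
\begin{equation}\label{cut}
(-\Delta_X+\CL+B_m)(\chi\Phi_m)=f:=-2\nabla\chi\cdot\nabla\Phi_m
-(\Delta\chi)\Phi_m .
\end{equation}
Here $\Delta_X$ is the Dirichlet Laplacian of $D_m$, and the derivatives in
$f$ are taken in all the particles. Only pairs with gap less than $2\ell$ that
meet $X$ contribute to $f$, and there are boundedly many of them. By the
symmetry of $\Omega$ and the hard core,
\begin{equation}\label{fbound}
\int_{\operatorname{diam}X<R}\|f\|^2dX\le C_RV\ell^{-2}I(\ell)\le C_RV/\ell .
\end{equation}
By Lemma~\ref{lem-rho} for $\rho_{m+1}$, we have
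$\|(\nabla_X\chi)\Phi_m\|^2\le C\ell$ pointwise. So $\nabla_X(\chi\Phi_m)$ is
bounded in $L^2(2U)$.

Let $u=\chi\Phi_1$ or $u=\theta_{\ell_0}\chi\Phi_2$. The last bound and
Lemma~\ref{lem-kms} give $\|\CL_-u\|^2\le CV$. The extra terms produced by
$\theta_{\ell_0}$ in \eqref{cut} also have squared norm $O(V)$. The operators
$-\Delta_X$ and $\CL_+$ are nonnegative and commute, so
\[
\|\Delta_Xu\|^2\le\|(-\Delta_X+\CL_+)u\|^2\le CV/\ell .
\]
For $m=2$ apply to each component the estimate
$\|u\|_{H^2}\le C(\|\Delta u\|+\|u\|)$ for the Dirichlet problem
\cite[Theorem~8.12]{GT}. It is a sum of local estimates, and $\partial D_2$ is
smooth with a local shape independent of $V$, so $C$ is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-contact}]
Let $u(s)\in\CE$ be the restriction of $\chi_\ell\Phi_2$ to the gap
$s<\ell_0$. Then $u(0)=0$, and $\int_0^{\ell_0}\|u''\|^2\le C/\ell$ by
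Lemma~\ref{lem-H2}. Hence $\|u(s)/s-u'(0)\|\le C\sqrt{s/\ell}$. If
$\chi_\ell\ne1$, a third particle lies in a set of measure $O(\ell)$. As
$\rho_3\le Cs^2$, we get $\|\phi(s)-u(s)\|\le Cs\sqrt\ell$. For $0<s'\le s$
the choice $\ell=\sqrt s$ gives
\[
\|\phi(s)/s-\phi(s')/s'\|\le Cs^{1/4}.
\]
So $\Psi=\lim_{s\downarrow0}\phi(s)/s$ exists and \eqref{exp0} holds. It is
bounded by Lemma~\ref{lem-rho}.

Put $\eta(s)=\theta(s/\ell)$ and $\zeta=s\eta$, so that
$\int_0^\infty\zeta'^2=\int_0^\infty s^2\eta'^2$. By \eqref{kin},
\eqref{cacc} and \eqref{exp0},
\[
\int_0^\infty\bigl(\|(\eta\phi)'\|^2
+\gamma\eta^2\|\nabla_{z,\omega}\phi\|^2\bigr)
\le\|\Psi\|^2\int_0^\infty\zeta'^2+C\ell^{5/4}.
\]
Integration by parts gives
\[
\int_0^\infty\langle\zeta'\Psi,(\eta\phi-\zeta\Psi)'\rangle
=-\int_0^\infty\zeta''\eta\,\langle\Psi,\phi-s\Psi\rangle=O(\ell^{5/4}).
\]
Substitute $(\eta\phi)'=\zeta'\Psi+(\eta\phi-\zeta\Psi)'$ in the previous
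inequality and expand the square. This yields \eqref{exp1}.
\end{proof}

\section{Large momenta}\label{sec-mom}
\begin{theorem}\label{thm-tail}
As $K\to\infty$, uniformly in $V$,
\[
\frac{K^3}V\,\EE\,\#\{j:|k_j|>K\}=\frac{c_V}{3\pi}+o(1).
\]
\end{theorem}

We need a version that also records the momenta of all the other particles.
Let $\CA$ be the class of smooth functions on $\BR^d$ that are constant
outside a compact set. Each $g\in\CA$ is the Fourier transform of a finite
complex measure $m_g$. Thus $g(p/K)$ is the integral of the translations by
$\xi/K$ against $m_g(d\xi)$. For $g_2\in\CA$ with $|g_2|\le1$, and for
numbers $|q_\nu|\le1$, define a contraction $F$ of $\CK$ by
\begin{equation}\label{F}
(Fu)_\nu=q_\nu\prod_jg_2(p_j/K)\,u_\nu .
\end{equation}

\begin{lemma}\label{lem-four}
Let $g_1\in\CA$ vanish near the origin, and put
\[
\kappa(\omega)=\frac1{2\pi}\int_\BR g_1(\tau\omega)\,g_2(-\tau\omega)\,
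\frac{d\tau}{\tau^4}.
\]
As $K\to\infty$, uniformly in $V$ and $(q_\nu)$,
\[
\frac{K^3}V\bigl\langle\Phi_1,g_1(p_x/K)F\Phi_1\bigr\rangle
=\langle\Psi,\kappa F\Psi\rangle_\CE+o(1).
\]
\end{lemma}

\begin{proof}
Fix $R\ge1$, and put $\ell=R/K$ and $S=\sum_j\theta_\ell(x,y_j)\Phi_1$. Since
\[
\Bigl|1-\chi_\ell-\sum_j\theta_\ell(x,y_j)\Bigr|
\le\sum_{j<j'}\theta_\ell(x,y_j)\theta_\ell(x,y_{j'}),
\]
Lemma~\ref{lem-rho} gives $\|\Phi_1-\chi_\ell\Phi_1-S\|^2\le CV\ell^4$. It
also gives $\|S\|^2\le CV\ell^3$. Let $g_1$ vanish for $|k|<\delta$, and let
$\Pi$ be the projection on $|p_x|\ge\delta K$. By Lemma~\ref{lem-H2},
\[
\|\Pi(\Phi_1-S)\|^2\le CVK^{-3}(R^{-1}+R^4/K).
\]
The case $R=1$ shows that $\|\Pi\Phi_1\|^2\le CVK^{-3}$. So we may replace
$\Phi_1$ by $S$ in the statement, with an error $O(R^{-1/2})+o(1)$.

Put $\Xi=\theta_\ell\Phi_2$, and write $g_i^x$ for $g_i(p_x/K)$. Separating
equal and unequal indices in the double sum, we find that
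$\langle S,g_1^xFS\rangle$ equals
\[
\langle\Xi,g_1^xg_2^yF\Xi\rangle
+\bigl\langle\theta_\ell(x,y)\Phi_3,\;
g_1^xg_2^yg_2^{y'}F\,\theta_\ell(x,y')\Phi_3\bigr\rangle,
\]
where $\Phi_3=\Phi_3(x,y,y')$. In the second term write the multipliers as
integrals of translations. For each translation both factors have pointwise
norm $O(\ell)$. Given $x$, the first confines $y$ and the second confines $y'$
to a set of measure $O(\ell)$. So this term is $O(V\ell^4)=o(VK^{-3})$.

Let $\zeta(t)=t_+\theta(t/R)$, and let $T$ be the translation of $(x,y)$ by
$(\xi,\xi')/K$. We claim that, for fixed $\xi,\xi'$,
\begin{equation}\label{transl}
\frac{K^3}V\langle\Xi,TF\Xi\rangle
=\Bigl\langle\Psi,\int_\BR\zeta(t)\,
\zeta\bigl(t+\omega\cdot(\xi-\xi')\bigr)dt\;F\Psi\Bigr\rangle+o(1).
\end{equation}
For small $r$ let $\Psi_r=r^{-1}\int_r^{2r}\phi(s)\,ds/s$. By
Theorem~\ref{thm-contact}, $\|\Psi-\Psi_r\|\le Cr^{1/4}$ and
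$\|\nabla_{z,\omega}\Psi_r\|\le C_r$. Use the norm
$(K^3/V)^{1/2}\|\cdot\|_{L^2}$, which $T$ preserves. In this norm $\Xi$ is
within $C_Rr^{1/4}+o(1)$ of $K^{-1}\zeta(Ks)\Psi_r(z,\omega)$. On the layer
$|s|=O(1/K)$ the translation changes $Ks$ by
$\omega\cdot(\xi-\xi')+O(1/K)$. Also, the squared gradient of $\Psi_r$ has
integral $O_r(V/K)$ over this layer. So the translate of
$K^{-1}\zeta(Ks)\Psi_r$ is within $O_{r,R,\xi,\xi'}(1/K)$ of
$K^{-1}\zeta(Ks+\omega\cdot(\xi-\xi'))\Psi_r$. Letting $K\to\infty$ and then
$r\to0$ proves \eqref{transl}.

Both sides of \eqref{transl} are bounded by $C_R$. Integrate it against
$m_{g_1}(d\xi)\,m_{g_2}(d\xi')$. By dominated convergence and Plancherel's
formula we obtain the assertion with $|\widehat\zeta(\tau)|^2$ in place of
$\tau^{-4}$ in $\kappa$, up to the error $O(R^{-1/2})$. Finally, $\zeta''$ is
the unit mass at $0$ plus a function of $L^2$ norm $O(R^{-1/2})$. Hence
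$\widehat\zeta\to-\tau^{-2}$ in $L^2(|\tau|\ge\delta)$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tail}]
Take $F=1$, and approximate the indicator of $|k|>1$ from above and from below
by radial functions $g_1$. The constant is
$\frac1\pi\int_1^\infty\tau^{-4}d\tau=\frac1{3\pi}$.
\end{proof}

\section{The contact and the pressure}\label{sec-press}
\begin{theorem}\label{thm-press}
\textup{(i)} The limit $P(a)$ exists, and it is positive if $\beta<\infty$.

\textup{(ii)} If $P(a)>0$, then $\liminf_{V\to\infty}c_V>0$.

\textup{(iii)} If $P$ is differentiable at $a$, then $c_V\to c:=-P'(a)$.
\end{theorem}

\begin{remark*}
Theorems~\ref{thm-tail} and~\ref{thm-press} show that in the thermodynamic
limit the density of particles with momentum above $K$ is asymptotic to
$-P'(a)/(3\pi K^3)$. This is the form that Tan's relations take for hard
cores.
\end{remark*}

We shall remove particles from the gas in the following way. Let
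$\vartheta_i\in[0,\pi/2]$ be Lipschitz functions of the configuration which
are permuted together with the particles. The map
\begin{equation}\label{colour}
\psi\longmapsto\psi\cdot\bigotimes_i(\cos\vartheta_i,\sin\vartheta_i)
\end{equation}
is an isometry into the Fock space of particles of two colours, \emph{kept}
and \emph{discarded}. This space is $\CF\otimes\CF$. The map increases the
kinetic energy by $\int\sum_i|\nabla\vartheta_i|^2|\psi|^2$. Discarded
particles will be treated as an ideal gas. An isometry
$\CU:\CF_a\to\CF_{a'}\otimes\CF$ preserves the entropy $\mathcal S$. So the
Gibbs variational principle gives, for any state $\sigma$ of finite energy and
$\lambda\ge1$,
\begin{equation}\label{var}
\Tr\bigl(G(a')\otimes1+1\otimes G^0(\lambda)\bigr)\CU\sigma\CU^*
-\beta^{-1}\mathcal S(\sigma)\ge-VP_V(a')-CVe^{-\beta\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-press}\textup{(i)}]
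Place in $\Lambda$ a grid of $\lfloor V^{1/d}/(l+a)\rfloor^d$ cubes of side
$l$, at mutual distances at least $a$. Confine the gas to these cubes by
Dirichlet conditions, and omit the interaction between different cubes. The
resulting pressure $P_{V,l}$ converges as $V\to\infty$, because the cubes are
independent. The omitted interaction is at most $\eps_lV$, where $\eps_l\to0$.
Hence $P_V\ge P_{V,l}-\eps_l$.

Conversely, use \eqref{colour} with $\vartheta_i=\vartheta(x_i)$, where
$\vartheta=\pi/2$ outside the cubes and $\vartheta=0$ at depth more than $1$
inside them. For large $V$ at most $CV/l$ particles are affected. The
inequality \eqref{var} for the confined gas, with $\sigma=\Gamma$ and
$\lambda=\sqrt l$, gives $P_V\le P_{V,l}+\eps_l+Cl^{-1/2}$. So $P_V$
converges.

For positivity take $l=1$, and put in each cube either no particle or one
particle in a fixed state. This gives
$\Tr e^{-\beta G}\ge(1+e^{-\beta C})^{\gamma V}$.
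\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-press}\textup{(ii)}]
We show by unique continuation that a gas with vanishing contact is empty. Fix
$R>a$. Constants may now depend on $R$. Let $\varphi(\xi)=\tau/|\xi|$. For
large $\tau$, all $\lambda\ge0$, and all $u\in H^2(\BR^d)$ supported in
$a/2\le|\xi|\le3R$, we have the Carleman inequality
\begin{equation}\label{carl}
\tau^{3/2}\|e^\varphi u\|\le C\|e^\varphi(-\Delta+\lambda)u\| .
\end{equation}
Indeed, put $v=e^\varphi u$, $S=-\Delta+\lambda-|\nabla\varphi|^2$ and
$A=2\nabla\varphi\cdot\nabla+\Delta\varphi$. The squared norm on the right of
\eqref{carl} is
\[
\|Sv\|^2+\|Av\|^2+\int4\varphi''(\nabla v,\nabla\bar v)
+\bigl(4\varphi''(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\bigr)|v|^2 .
\]
The Hessian satisfies $\varphi''\ge-\tau|\xi|^{-3}$ and
$\varphi''(\nabla\varphi,\nabla\varphi)=2\tau^3|\xi|^{-7}$. Pairing $Sv$ with
$|\xi|^{-3}v$ and using $\lambda\ge0$, we get
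\[
\int|\xi|^{-3}|\nabla v|^2
\le\tau^2\int|\xi|^{-7}|v|^2+C\|v\|\,\|Sv\|+C\|v\|^2 .
\]
So the squared norm is at least
$4\tau^3\int|\xi|^{-7}|v|^2-C\tau^2\|v\|^2$, which proves \eqref{carl}.

Now let $\xi=x-y$. Until the end of this proof, $\|\cdot\|_*$ is $V^{-1/2}$
times the $L^2$ norm over $|x-y|<3R$. Take
$\chi=(1-\theta_\ell(x,y))\chi_\ell$. This cutoff vanishes near all contacts
that involve $x$ or $y$, so \eqref{cut} holds with the Laplacian of the whole
torus $\Lambda^2$. The first bound in \eqref{fbound} still holds, and
$I(\ell)\le C\ell(c_V+\ell^{1/4})$ by Theorem~\ref{thm-contact}. For fixed
$Y$, the support of $f$ meets each unit ball in measure $O(\ell)$. Thus
$|j_\delta*f|^2\le C_\delta\ell\;j_\delta*|f|^2$, and
\[
\|j_\delta*f\|_*^2\le C_\delta(c_V+\ell^{1/4}).
\]
Let $\ell\to0$, with $V$ and $\delta<a/4$ fixed, and take a weak limit. As
$\CL$ is closed, the function $u=j_\delta*\Phi_2$ satisfies, for $|\xi|<3R$,
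\[
\bigl(-2\Delta_\xi-\tfrac12\Delta_z+\CL_+\bigr)u
=f_0-j_\delta*(B_2\Phi_2)+\CL_-u,\qquad\|f_0\|_*^2\le C_\delta c_V .
\]
Also $u=0$ for $|\xi|<a/2$.

The operator $-\frac12\Delta_z+\CL_+$ is nonnegative and does not act on
$\xi$. By the spectral theorem, \eqref{carl} applies to $\eta u$, where
$\eta(\xi)$ is a smooth cutoff equal to $1$ for $|\xi|\le2R$ and supported in
$|\xi|<3R$. Put $Z=\|e^\varphi\eta u\|_*$. Besides the term with $f_0$, three
terms appear on the right.
\begin{itemize}
\item The commutator with $\eta$ contributes at most $Ce^{\tau/(2R)}$, by
\eqref{H1}.
\item The term with $B_2$ contributes at most $CZ+C_\tau\delta$. Indeed, by
\eqref{H1}, the functions $j_\delta*\|\Phi_2\|$ and $\|u\|$ are both within
$C\delta$ of $\|\Phi_2\|$ in the norm $\|\cdot\|_*$.
\item By Lemma~\ref{lem-kms}, the term $\CL_-u$ contributes at most
$\lambda Z+Ce^{2\tau/a-\gamma\lambda}$ for any $\lambda>0$. We take
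$\lambda=2\tau/(a\gamma)$.
\end{itemize}
For large $\tau$ the multiples of $Z$ are absorbed by $\tau^{3/2}Z$. Since
$e^\varphi\ge e^{\tau/R}$ for $|\xi|<R$, we conclude that
\[
\Bigl(\frac1V\iint_{|x-y|<R}\rho_2\Bigr)^{1/2}
\le Ce^{-\tau/(2R)}+C_\tau\delta+C_{\tau,\delta}\sqrt{c_V}.
\]

Suppose that $c_V\to0$ along a subsequence. Then the left side tends to zero
for every $R$. The particles with no neighbour within distance $R$ have
density $O(R^{-d})$, with a constant depending only on $d$. Hence
$\EE N/V\to0$. By convexity in $\mu$, the pressure $P_V$ is at most
$\lambda\,\EE N/V$ plus the pressure at chemical potential $\mu-\lambda$. The
latter tends to zero uniformly in $V$ as $\lambda\to\infty$, by comparison
with $G^0$. So $P(a)=0$.
\end{proof}

We prove (iii) in a stronger form, which will also show that the contact does
not fluctuate. For small $r$ choose a smooth $\varphi_r\ge0$ supported in
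$(r,2r)$ with $\int s^2\varphi_r(s)\,ds=1$. Put
\[
M=\frac1V\sum_{i\ne j}\varphi_r\bigl(s(x_i,x_j)\bigr).
\]
On hard core configurations $|\nabla_iM|\le C_r/V$, and removing a particle
changes $M$ by at most $C_r/V$. In the rest of this section $o(1)$ refers to
$V\to\infty$ with all auxiliary parameters fixed.

\begin{lemma}\label{lem-thermo}
Let $c=-P'(a)$ exist. Let $\alpha=\cos\vartheta(M)$, where
$\vartheta:\BR\to[0,\pi/2]$ is Lipschitz. Then
$\|\alpha\Psi\|^2-c\|\alpha\Omega\|^2\to0$.
\end{lemma}

The case $\alpha=1$ is Theorem~\ref{thm-press}(iii).

\begin{proof}
\emph{Step 1: the weighted state is almost in equilibrium.}
Let $\alpha'=\sin\vartheta(M)$ and $q=\|\alpha\Omega\|^2$. Define states by
$q\sigma=\alpha\Gamma\alpha$ and $(1-q)\sigma'=\alpha'\Gamma\alpha'$. (Terms
of zero weight are omitted below.) The weighted mean of their energies is
$\EE G+\EE|\nabla(\vartheta(M))|^2=\EE G+o(1)$. The map
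$\psi\mapsto\alpha\psi\oplus\alpha'\psi$ is an isometry, and deleting
off-diagonal blocks does not decrease entropy. So
$\mathcal S(\Gamma)\le q\mathcal S(\sigma)+(1-q)\mathcal S(\sigma')+\log2$.
Applying the variational principle to $\sigma'$, we get
\begin{equation}\label{almost}
q\bigl(\Tr G\sigma-\beta^{-1}\mathcal S(\sigma)\bigr)\le-qVP_V(a)+O(1).
\end{equation}

\emph{Step 2: an isometry that changes the diameter.}
Let $\ell$ be small, $t=\pm\ell^{1/16}$ and $\eps=t\ell$. First apply
\eqref{colour}. Take $\vartheta_i=\pi/2$ if the second smallest gap of
particle $i$ is at most $5\ell$, take $\vartheta_i=0$ if it is at least
$6\ell$ or does not exist, and interpolate linearly. By Lemma~\ref{lem-rho}
the mean number of particles with $\vartheta_i\ne0$ is $O(V\ell^4)$. So this
costs $O(V\ell^2)$ in kinetic energy.

The kept particles now lie in the open set where each has at most one
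neighbour at gap $\le4\ell$. In particular the kept pairs with gap less than
$2\ell$ are disjoint. In each such pair leave $z,\omega$ unchanged and replace
the gap $s$ by $\tilde s=s+\eps\theta(s/\ell)$. This maps $(0,2\ell)$
diffeomorphically onto $(\eps,2\ell)$. The gaps from a moved particle to the
other kept particles stay above $3\ell$. So the moved pairs can be recognized
in the image. Our map of configurations is therefore a diffeomorphism onto a
set where all distances exceed $a+\eps$. Its Jacobian is the product over the
moved pairs of
\[
J(s)=\tilde s'(s)\Bigl(\frac{a+\tilde s}{a+s}\Bigr)^{d-1}.
\]
Transport the wave function by this map and divide it by the square root of
the Jacobian. Together the two operations form an isometry
$\CU:\CF_a\to\CF_{a+\eps}\otimes\CF$. It respects the Dirichlet conditions,
since it takes compactly supported Lipschitz functions to functions of the
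same kind.

\emph{Step 3: the change of energy.}
We apply $\CU$ to $\alpha\Omega$ and use $\lambda=1/\ell$ in \eqref{var}. The
terms other than the kinetic energy change by $O(1)$ per moved particle and by
$O(1/\ell)$ per discarded one. In all this is $O(V\ell^3)$. By \eqref{kin},
each moved pair changes the kinetic energy density of a function $u$ by
\[
\mathcal Q(u)=\frac2{\tilde s'^2}\Bigl|\partial_su-\frac{J'}{2J}u\Bigr|^2
-2|\partial_su|^2+O(|\eps|)|\nabla_\omega u|^2 .
\]
We have $\tilde s'=1+t\theta'(s/\ell)$ and
$J'/J=t\ell^{-1}\theta''(s/\ell)+O(t^2/\ell+|t|)$. Hence
\begin{multline*}
\mathcal Q(u)=-4t\theta'(s/\ell)|\partial_su|^2
-2t\ell^{-1}\theta''(s/\ell)\operatorname{Re}(\bar u\,\partial_su)\\
+O(\ell^{1/8})\bigl(|\nabla_{x,y}u|^2+\ell^{-2}|u|^2\bigr).
\end{multline*}
The total change is one half of the integral of
$\mathcal Q(\alpha\mathbf b\Phi_2)$ over $s<2\ell$. Here $\alpha$ is evaluated
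at $(x,y,Y)$, and $\mathbf b$ is the component of the tensor product in
\eqref{colour} in which $x$ and $y$ are kept. Replacing $\alpha$ by its value
at $Y$ costs $o(V)$.

Let $T$ be the event that a third particle has gap at most $6\ell$ from $x$ or
$y$. Outside $T$ the vector $\mathbf b$ has length one and is locally
independent of $x,y$. On $T$ we have $|\mathbf b|\le1$ and
$|\nabla_{x,y}\mathbf b|\le C/\ell$. By Lemma~\ref{lem-rho},
\[
\|\mathbf 1_T\phi(s)\|\le Cs\sqrt\ell,\qquad
\|\mathbf 1_T\phi'(s)\|\le\|\phi'(s)-\phi(s)/s\|+C\sqrt\ell .
\]
With Theorem~\ref{thm-contact}, this shows that the integral of
$|\nabla_{x,y}\Phi_2|^2+\ell^{-2}|\Phi_2|^2$ over $T\cap\{s<2\ell\}$ is
$O(V\ell^{5/4})$. So we may drop $\mathbf b$ at that cost. By
Theorem~\ref{thm-contact} and $I(\ell)\le C\ell$, we may then drop the
remainder in $\mathcal Q$ and replace $\phi(s)$ by $s\Psi$, at the cost
$O(V\ell^{9/8})$. Finally,
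\[
\int_0^\infty\bigl(-4t\theta'(s/\ell)-2t(s/\ell)\theta''(s/\ell)\bigr)ds
=4t\ell-2t\ell=2\eps .
\]
Thus the energy of $\alpha\Omega$ changes by
$V\bigl(\eps\|\alpha\Psi\|^2+O(\ell^{9/8})+o(1)\bigr)$.

\emph{Step 4.} Multiply \eqref{var} by $q$ and combine it with \eqref{almost}
and Step~3:
\[
q\bigl(P(a)-P(a+\eps)\bigr)\le\eps\|\alpha\Psi\|^2+C\ell^{9/8}+o(1).
\]
This holds for both signs of $\eps=\pm\ell^{17/16}$. Divide by $|\eps|$, let
$V\to\infty$, and then let $\ell\to0$.
\end{proof}

\begin{lemma}\label{lem-dec}
Let $c=-P'(a)$ exist. Let $F$ be given by \eqref{F} with $g_2(0)=1$ and
$K=V^{1/3}$. Then, uniformly in $(q_\nu)$,
\[
\langle\Psi,F\Psi\rangle-c\,\langle\Omega,F\Omega\rangle\to0 .
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be any Lipschitz function of $M$ with values in $[0,1]$. We first
show that
\begin{equation}\label{dec}
\langle\alpha M\Omega,F\Omega\rangle
=\langle\alpha\Psi,F\Psi\rangle+O(r^{1/4})+o(1),
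\end{equation}
where the constant in $O(r^{1/4})$ does not depend on $\alpha$. The left side
equals $V^{-1}\langle\alpha\varphi_r\Phi_2,g_2^xg_2^yF\Phi_2\rangle$, with
$\alpha$ evaluated at $(x,y,Y)$. Write $g_2^xg_2^y$ as an integral of
translations against a finite measure of total mass $g_2(0)^2=1$. Every
translate of $F\Phi_2$ is pointwise bounded, by Lemma~\ref{lem-rho}. So
changes of the first factor that are $o(V)$ in $L^1(\Lambda^2;\CK)$ are
negligible.

This allows us to evaluate $\alpha$ at $Y$. It also allows us to move each
translation to the first factor and omit it, because
$\|\nabla_{x,y}(\varphi_r\Phi_2)\|_{L^1}\le C_rV$ by \eqref{H1}. By dominated
convergence we are left with
$V^{-1}\iint\varphi_r\langle\alpha\Phi_2,F\Phi_2\rangle$. Now \eqref{exp0}
gives \eqref{dec}.

For $\alpha$ as in Lemma~\ref{lem-thermo}, apply \eqref{dec} to $\alpha^2$
with $F=1$. That lemma then gives
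$\limsup|\EE\,\alpha^2(M-c)|\le Cr^{1/4}$. Take $\alpha$ equal to $0$ for
$M\le c$ and to $1$ for $M\ge c+r$, and then its mirror image about $c$. We
obtain
\[
\limsup_{V\to\infty}\EE|M-c|\le Cr^{1/4}.
\]
Now take $\alpha$ equal to $1$ for $M\le c+1$ and to $0$ for $M\ge c+2$. Both
$(\alpha M-c)^2$ and $(1-\alpha)^2M$ are at most $C|M-c|$. Hence
$\|(\alpha M-c)\Omega\|^2=O(r^{1/4})+o(1)$. By \eqref{dec}, the same bound
holds for $\|(1-\alpha)\Psi\|^2$. One more application of \eqref{dec} bounds
the difference in the lemma by $O(r^{1/8})+o(1)$. Let $r\to0$.
\end{proof}

\section{Maximal energy}\label{sec-max}
\begin{theorem}\label{thm-max}
Consider the Bose or Fermi gas with $d\ge1$, $a>0$, $\mu\in\BR$,
$0<\beta\le\infty$, and $w$ as in the Introduction. Suppose that $P$ is
differentiable at $a$. If $\beta=\infty$, suppose also that $P(a)>0$. Then
$c=-P'(a)>0$, and for all $t>0$
\begin{equation}\label{frechet}
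\lim_{V\to\infty}\PP\{E_1\le tV^{2/3}\}
=\exp\Bigl(-\frac c{6\pi}\,t^{-3/2}\Bigr).
\end{equation}
\end{theorem}

\begin{remark*}
The pressure is nonincreasing in $a$, so it is differentiable almost
everywhere. For hard spheres at $\beta<\infty$, scaling gives
$\beta P=a^{-d}\,\widetilde P(\beta/a^2,\beta\mu)$ with $\widetilde P$ convex.
So for given $\beta,\mu$ at most countably many $a$ are excluded, namely those
where the energy density $u$ jumps. At all other points, differentiation gives
\[
c=\frac{d\cdot P-2u}{a}
\]
(compare \cite{Fierz}). Thus the scale of the Fr\'echet law measures the
failure of the relation $d\cdot P=2u$, which holds for the ideal gas.
\end{remark*}

\begin{proof}
Theorem~\ref{thm-press} gives $c>0$. Let $K=V^{1/3}$. Let $f\in\CA$ be real
and vanish near the origin, and suppose that $f(k)+f(-k)=f_0(|k|)$ is radial.
Denote by $h_\nu(t)$ the characteristic function of $\sum_jf(k_j/K)$ under
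$\PP_\nu$, and put
\[
\lambda(t)=\frac1{2\pi}\int_0^\infty\bigl(e^{itf_0(\tau)}-1\bigr)
\frac{d\tau}{\tau^4}.
\]
Take $g_1=ife^{itf}$ and $g_2=e^{itf}$. Then
\[
\sum_\nu\pi_\nu q_\nu h_\nu(t)=\langle\Omega,F\Omega\rangle,\qquad
\sum_\nu\pi_\nu q_\nu h_\nu'(t)=\langle\Phi_1,g_1(p_x/K)F\Phi_1\rangle .
\]
The function $\kappa(\omega)$ of Lemma~\ref{lem-four} is the constant
$\lambda'(t)$. Lemmas~\ref{lem-four} and~\ref{lem-dec} are uniform in
$(q_\nu)$, so we may choose the phases $q_\nu$ freely. We obtain, for every
$t$,
\[
\sum_\nu\pi_\nu\bigl|h_\nu'(t)-c\lambda'(t)h_\nu(t)\bigr|\to0 .
\]
These sums are uniformly bounded, by Theorem~\ref{thm-tail}. Integrating the
derivative of $e^{-c\lambda}h_\nu$ from $0$ to $t$ gives
\begin{equation}\label{char}
\sum_\nu\pi_\nu\bigl|h_\nu(t)-e^{c\lambda(t)}\bigr|\to0 .
\end{equation}

For radial $f$ we have $f_0=2f$. Then $e^{c\lambda}$ is the characteristic
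function of $2\sum_if(\tau_i)$, where $(\tau_i)$ is the Poisson process on
$(0,\infty)$ with intensity $\frac c{2\pi}\tau^{-4}d\tau$. Our radial
functions approximate uniformly every continuous function with compact support
in $(0,\infty]$, and the mean number of points in a compact set is bounded.
Convergence in law of the integrals of all such functions is equivalent to
convergence of the random measures \cite[Theorem~16.16]{Kal}. Therefore, under
$\PP$,
\begin{equation}\label{pp}
\sum_j\delta_{|k_j|/K}\Longrightarrow2\sum_i\delta_{\tau_i}
\quad\text{on }(0,\infty].
\end{equation}
The probability that no $\tau_i$ exceeds $\sqrt t$ is the right side of
\eqref{frechet}.
\end{proof}

\section{Ensembles with fixed energy}
The question of the equivalence of ensembles for the maximum was raised in
\cite{VY}. In our setting the limit law can be seen in a single eigenstate.

\begin{theorem}\label{thm-eig}
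Under the assumptions of Theorem~\ref{thm-max}, for any choice of the
eigenbases $(\psi_\nu)$,
\[
\lim_{V\to\infty}\sum_\nu\pi_\nu\sup_{t>0}
\Bigl|\PP_\nu\{E_1\le tV^{2/3}\}
-\exp\Bigl(-\frac c{6\pi}\,t^{-3/2}\Bigr)\Bigr|=0 .
\]
\end{theorem}

\begin{proof}
Fix $t,\delta>0$. Consider the set of those $\nu$ for which the difference
under the absolute value exceeds $\delta$. Suppose that its $\pi$-measure
stays away from zero along a subsequence. By \eqref{char}, the mixture of the
$\PP_\nu$ conditioned on this set also satisfies \eqref{pp}. So it satisfies
\eqref{frechet}, which is a contradiction. The same argument applies to
differences below $-\delta$. Uniformity in $t$ follows because the
distribution functions are monotone and their limit is continuous.
\end{proof}

Group the eigenstates in any way, for example by the number of particles, by
energy shells of any width, or by both. By convexity, Theorem~\ref{thm-eig}
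gives \eqref{frechet} for the resulting conditional ensembles, except for a
family of them whose total Gibbs probability tends to zero.

\section{Order statistics}
In the ideal gas the largest energies behave like those of independent
particles. With a hard core each of them occurs twice. Number the momenta so
that $E_j=|k_j|^2$.

\begin{theorem}
Under the assumptions of Theorem~\ref{thm-max}, for every $n$, the vector
$V^{-2/3}(E_1,\dots,E_{2n})$ converges in law to
$(t_1,t_1,\dots,t_n,t_n)$, where $t_1>\dots>t_n>0$ have the joint density
\[
\exp\Bigl(-\frac c{6\pi}\,t_n^{-3/2}\Bigr)
\prod_{i=1}^n\frac c{4\pi}\,t_i^{-5/2}.
\]
Moreover, $V^{-1/3}|k_{2i-1}+k_{2i}|\to0$ in probability for every $i$.
\end{theorem}

\begin{proof}
The limit in \eqref{pp} has infinitely many distinct points, which accumulate
only at $0$. Their squares form a Poisson process with intensity
$\frac c{4\pi}t^{-5/2}dt$. This gives the first assertion.

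By \eqref{pp}, the processes $\sum_j\delta_{k_j/K}$ are tight on
$\BR^d\setminus\{0\}$. For an odd function
$f\in C_c^\infty(\BR^d\setminus\{0\})$ we have $f_0=0$, so \eqref{char} shows
that $\sum_jf(k_j/K)\to0$ in probability. Hence every limiting process is
almost surely symmetric under $k\mapsto-k$. It has exactly two points on each
sphere $|k|^2=t_i$, and these two points are therefore opposite.
\end{proof}

\end{document}
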